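# Efficient and widely tunable serrodyne shifter with an apodized reset for cavity-locked diode lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a drive waveform for the electro-optic frequency shifter of a serrodyne-locked laser and prove that it is asymptotically optimal. For a modulator of bandwidth $B$ and peak phase $A$, the least power fraction lost in a shift by $f$ is $2(f/B)(\ln A)/A$, to leading order for large $A$ and small loss. The bound covers all drives, periodic or not, and has the same form under a limit on rf power. A high-order sawtooth with an apodized reset attains it, whereas the loss of a sharply band-limited sawtooth stays finite however high its order. A fourth-order version has efficiency at least $(1-0.3f/B)^2$ for every $f\le B/2$. At $f=B/3$ this is 81%, compared with 66% for the numerically optimized first-order drive. With 10 GHz of bandwidth it keeps the efficiency above 70% up to 5 GHz. All results are analytical.

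## 1 Introduction

Lasers locked to optical cavities are basic tools for optical clocks, precision spectroscopy, and the coherent control of atoms and molecules [1,2]. Most of these uses also require a tunable offset between laser and cavity. Serrodyne modulation [3] supplies it with one electro-optic modulator (EOM), whose phase is ramped and then reset by $2\pi m$ for some integer order $m$. Nonlinear transmission lines brought the method to the GHz range [4,5], and Kohlhaas et al. used it as the actuator of a frequency lock [6]. Kirilov et al. [7] built a diode-laser system around this actuator, with a filter cavity and a tunable copy of the output. Their 10 GHz EOM converts about 70% of the light for shifts of 0.5–1.3 GHz. The shifter determines both the lock range and how much light reaches the filtered output.

Later work has improved the waveform. Hildebrand et al. [8] synthesized the sawtooth digitally. With a 4.2 GHz amplifier they kept the conversion loss below 1 dB up to 0.55 GHz and below 2 dB up to 1.33 GHz. Their sampling model predicted a gain from higher orders, but they measured no significant gain for $m=2,3$. Freedman et al. [9] optimized first-order drives numerically and report maxima of 55% with two harmonics and 66% with three. Coupled ring resonators are also efficient, but work in a band set by their design [10].

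Two ideas used below are old. Light is lost during the reset, so resets should be rare, as is well known for optical phased arrays [11]. A tapered frequency response suppresses ringing at the cost of a wider transition [12,13]. To our knowledge, the best that these ideas, or any other waveform, can achieve with a given bandwidth and voltage has not been determined.

Here we find this limit and a waveform that reaches it. We then give a version within the ratings of existing components and show how it fits into the system of Ref. [7]. We report no experiment or simulation.

## 2 Basic description of the shifter. Advantages of the design

The EOM multiplies the field by $e^{i\phi}$. A *drive* is any bounded real phase $\phi$ whose spectrum lies in $[-B,B]$. We use the scaled time $x=2\pi Bt$ and shift $\rho=f/B>0$. The efficiency $\eta$, which excludes passive insertion loss, and the amplitude loss $\varepsilon$ are defined by

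$$
\sqrt\eta=1-\varepsilon=\limsup_{T\to\infty}\left|\frac1T\int_0^T e^{i(\phi(x)-\rho x)}\,dx\right|. \tag{1}
$$

The proposed drive is a sawtooth of order $m$ passed through a fixed low-pass filter $W$:

$$
\phi=-2m\sum_{n\ge1}W\!\left(\frac{n\rho}{m}\right)\frac{\sin n\theta}{n},\qquad \theta=\frac{\rho x}{m}. \tag{2}
$$

Here $W$ is even, $0\le W\le1$, $W(0)=1$, and $W(\omega)=0$ for $|\omega|>1$. The sum is finite, and the mean square of $\phi$ obeys $\langle\phi^2\rangle\le(\pi m)^2/3$.

We consider two limits on the drive strength. The *voltage limit* is $|\phi|\le A$. The *power limit* is $\langle\phi^2\rangle\le A^2/3$, together with the weak peak condition $|\phi|\le A^2$.

**Theorem 1.** Put $L=\ln A$ and $q=\rho L/A$. There are absolute positive constants $C,A_0,\varepsilon_0$ such that the following holds for $A\ge A_0$.

(a) For every $\rho$, a drive of the form (2) obeys both limits and has
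$$\varepsilon\le q\,(1+C\ln L/L).$$

(b) Every drive that obeys either limit and has $\varepsilon\le\varepsilon_0$ satisfies
$$\varepsilon\ge q\,(1-C\sqrt\varepsilon-C\ln L/L).$$

Thus the least power loss is $1-\eta\simeq2(f/B)(\ln A)/A$. For moderate voltages we have an explicit bound.

**Theorem 2.** For $m=4$ and $W(\omega)=\cos(\pi\omega/2)$ on $[-1,1]$, the drive (2) has $|\phi|\le4\pi+0.7$ and

$$
\eta\ge(1-0.3f/B)^2\qquad\text{for all }0<f\le B/2. \tag{3}
$$

A high order without the taper does not remove the loss.

**Theorem 3.** For $W=1$ on $[-1,1]$ and fixed $\rho$, the efficiency of (2) tends to $[1-(2/\pi)\,\mathrm{Si}(\rho)]^2$ as $m\to\infty$, where Si is the sine integral.

At $f=1.33$ GHz and $B=4.2$ GHz this limit is a loss of 1.9 dB. Ringing from the band edge is therefore a possible reason for the absence of gain in Ref. [8].

Theorem 1 is sharp for small loss. For periodic drives of given order, the whole efficiency curve can be found.

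**Theorem 4.** Let $\eta(m,N)$ be the supremum of the efficiency into sideband $m$ over all periodic drives with $N$ harmonics and any amplitude. If $m,N\to\infty$ with $(\ln m)/N\to\gamma\in(0,\infty)$, then

$$
\eta(m,N)\to\left[\frac4\pi\arctan e^{-\gamma/2}\right]^2. \tag{4}
$$

Since $f/B=m/N$, the largest shift with 70% efficiency at order $m$ is asymptotically $0.52\,Bm/\ln m$.

The table compares Eq. (3) with earlier results at equal bandwidth.

| Quantity | Earlier result | Eq. (3) |
|---|---|---|
| $\eta$ at $f=B/3$ | 66%, calculated [9] | $\ge81\%$ |
| $\eta$ at $f=B/2$ | 55%, calculated [9] | $\ge72\%$ |
| Largest shift with loss $<1$ dB, $B=4.2$ GHz | 0.55 GHz, measured [8] | $\ge1.52$ GHz |
| Largest shift with loss $<2$ dB, $B=4.2$ GHz | 1.33 GHz, measured [8] | $\ge2.1$ GHz |
| $\eta$ over 0.5–1.3 GHz, 10 GHz EOM | about 70%, measured [7] | $\ge92\%$ |
| Range with $\eta\gtrsim70\%$, 10 GHz EOM | 0.5–1.3 GHz, measured [7] | 0–5 GHz |

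The first two rows compare ideal models. The others set an ideal model against measurements, and assume that the drive chain is linear and equalized up to $B$.

The advantages of the design are: 1) a loss that falls as $(\ln m)/m$ at fixed bandwidth, 2) a shift range that grows as $m/\ln m$ and eventually exceeds the bandwidth itself, 3) spurious lines whose amplitudes also fall as $(\ln m)/m$, and 4) one fixed filter for the entire tuning range.

The price is voltage. For a flat half-wave voltage $V_\pi$ and a 50 Ω load, Theorem 2 needs at most $(4V_\pi)^2/150\,\Omega$ of rf power. With the $V_\pi=1.6$ V modulator of Ref. [8] this is 24.4 dBm, below its 27 dBm rating and within the 25 dBm amplifier budget of Ref. [7]. The older EOM of Ref. [7], with $V_\pi=3$–4 V, would need 30–32 dBm.

## 3 Waveform engineering and performance

We repeatedly use a consequence of the second mean value theorem. If $p'$ is monotone and $|p'|\ge\lambda$ on an interval, then on that interval

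$$
\left|\int\cos p\,dx\right|\le\frac2\lambda. \tag{5}
$$

The ideal sawtooth $s=-2m\sum_{n\ge1}n^{-1}\sin n\theta$ has period $P=2\pi m/\rho$ and satisfies $e^{is}=(-1)^me^{i\rho x}$. With the phase error $u=\phi-s$, we therefore have $\varepsilon\le\langle1-\cos u\rangle$.

Let $k(x)=(2\pi)^{-1}\int W(\omega)e^{i\omega x}d\omega$, so that $\phi=k*s$. The error caused by one reset is the odd function

$$
u_0(x)=2\pi m\int_x^\infty k(x')\,dx'\qquad(x>0).
$$

Its Fourier transform is $2\pi m(1-W)/(i\omega)$. For both tapered filters below $u_0$ is integrable, and comparison of Fourier coefficients gives

$$
u(x)=\sum_{j\in\mathbb Z}u_0(x-jP). \tag{6}
$$

### 3.1 High orders: proof of Theorem 1(a)

Choose $h$ by $I_1(h)=2\pi m$, so that $h=\ln m+O(\ln\ln m)$. We take the first-order Kaiser–Bessel window, whose transform is known [13]:

$$
W=\frac{\sqrt{1-\omega^2}\;I_1\!\big(h\sqrt{1-\omega^2}\big)}{I_1(h)},\qquad
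2\pi m\,k(x)=\frac h\pi\,\frac{j_1(y)}{y},\qquad y=\sqrt{x^2-h^2}.
$$

Here $I_1$ is a modified Bessel function and $j_0,j_1$ are spherical Bessel functions.

For $x>h$ we have $j_1(y)/y=-x^{-1}\,dj_0(y)/dx$. Integrating by parts and using $|j_0(y)|\le1/y$ gives $|u_0(x)|\le2h/(\pi xy)$. Since $\int_h^\infty dx/(xy)=\pi/2h$,

$$
\int_{|x|>h}|u_0|\,dx\le2. \tag{7}
$$

For $|x|\le h$, the function $j_1(y)/y$ is a power series in $h^2-x^2$ with positive coefficients and constant term $1/3$. So $|u_0'|$ decreases on $(0,h)$ and is at least $h/3\pi$ there. Equation (5) gives $|\int_{-h}^h\cos u_0\,dx|\le12\pi/h$.

Split each term of Eq. (6) into its core, $|x-jP|\le h$, and its tail. By Eq. (7), deleting all tails changes the integral of $1-\cos u$ over a period by at most 2. If $P\ge2h$ the cores do not overlap, and hence

$$
\varepsilon\le\frac{\rho}{\pi m}\left(h+1+\frac{6\pi}h\right). \tag{8}
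$$

If $P<2h$ the right side exceeds 1, so Eq. (8) holds for all $\rho$. The same splitting bounds the amplitude of every unwanted line by

$$
\langle|e^{iu}-1|\rangle\le\frac{4h+2}{P}=\frac{\rho\,(2h+1)}{\pi m}.
$$

It remains to bound the peak phase. We have $\int k=1$, and $k>0$ in the core, so $\|k\|_1\le1+4\int_h^\infty|k|\,dx$. The Cauchy–Schwarz inequality and $\int_0^\infty j_1^2\,dy=\pi/6$ give

$$
2\pi m\int_h^\infty|k|\,dx=\frac h\pi\int_0^\infty\frac{|j_1(y)|\,dy}{\sqrt{y^2+h^2}}\le\sqrt{h/12}.
$$

Thus $|\phi|\le\pi m\|k\|_1\le\pi m+\sqrt{h/3}$. For large $A$, the choice $m=\lfloor(A-L)/\pi\rfloor$ meets both limits, and Eq. (8) is Theorem 1(a). ∎

### 3.2 Fourth order: proof of Theorem 2

Now $P=8\pi/\rho\ge16\pi$. Put $g(x)=1/(x^2-\pi^2/4)$. The cosine filter has $k=-\frac12g\cos x$, so for $x>0$

$$
u_0=4\pi-U,\qquad U(x)=4\,[\mathrm{Si}(x+\pi/2)+\mathrm{Si}(x-\pi/2)].
$$

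For $x>\pi/2$ we have $g(x)=(2/\pi)\int_0^\infty\sinh(\pi\sigma/2)\,e^{-\sigma x}d\sigma$. Insert this in $u_0=-4\pi\int_x^\infty g\cos x'\,dx'$. Since $|\sigma-i|\ge1$, we obtain

$$
|u_0(x)|\le4\pi g(x). \tag{9}
$$

*One reset.* We integrate the even entire function $G=1-\cos U$ by the trapezoidal rule with step $\Delta=\pi/6$. Suppose that $G$ decays uniformly in the strip $|\mathrm{Im}\,z|<a$, and that $\int|G|\,dx\le M$ along each horizontal line in it. The error of the rule on $\mathbb R$ is then at most $2M/(e^{2\pi a/\Delta}-1)$ [14, Theorem 5.1].

Take $a=3/2$. From $U'(z)=4\int W\cos\omega z\,d\omega$ we get $|\mathrm{Im}\,U|\le(16/\pi)\sinh a<10.85$. Hence $|G|<2.6\times10^4$ in the strip.

For $z=x+ib$ with $x\ge2\pi$ we also have $|U'|\le4\pi g(x)\cosh b$. With Eq. (9) this gives $|U-4\pi|\le40g(x)<1.1$, and so $|G|\le(40g)^2$. These two bounds allow $M=3.3\times10^5$. The quadrature error on the half line is therefore below 0.006.

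The samples follow from values of the sine integral:

| $j$ | $u_0(j\Delta)$ | $G$ | $j$ | $u_0(j\Delta)$ | $G$ | $j$ | $u_0(j\Delta)$ | $G$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 9.923 | 1.8786 | 7 | −0.050 | 0.0012 | 13 | 0.066 | 0.0022 |
| 2 | 7.414 | 0.5737 | 8 | −0.412 | 0.0837 | 14 | 0.163 | 0.0133 |
| 3 | 5.159 | 0.5684 | 9 | −0.514 | 0.1292 | 15 | 0.195 | 0.0189 |
| 4 | 3.250 | 1.9942 | 10 | −0.441 | 0.0957 | 16 | 0.169 | 0.0142 |
| 5 | 1.742 | 1.1702 | 11 | −0.276 | 0.0380 | 17 | 0.105 | 0.0055 |
| 6 | 0.650 | 0.2038 | 12 | −0.090 | 0.0041 | 18 | 0.028 | 0.0004 |

The listed values of $G$ sum to less than 6.80, and $G(0)=0$. By Eq. (9), the remaining samples contribute at most $8\pi^2\int_{3\pi}^\infty g^2dx<0.034$. Thus

$$
\int_0^\infty(1-\cos u_0)\,dx<6.80\,\Delta+0.034+0.006<3.601. \tag{10}
$$

*The other resets.* On $0<x\le P/2$ write $u=u_0+w$ and $\xi=x/P$. All other resets are at distance at least $8\pi$. Equations (6) and (9) give

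$$
|w|\le\frac{256}{255}\,\frac{4\pi}{P^2}\sum_{j\ne0}\frac1{(j+\xi)^2}
=\frac{256}{255}\,\frac{4\pi}{P^2}\left(\frac{\pi^2}{\sin^2\pi\xi}-\frac1{\xi^2}\right).
$$

The sum increases with $\xi$. Evaluating it at $\xi=1/4$ and $\xi=1/2$ shows that $|w|\le0.019$ for $x\le4\pi$, and that $|w|\le0.030\,(16\pi/P)^2$ throughout.

By Taylor's theorem, $w$ raises $1-\cos u$ by at most $|w\sin u_0|+w^2/2$. We bound $|\sin u_0|$ by 1 for $x\le4$ and by Eq. (9) beyond. Its integral is then below 6.32 on $[0,4\pi]$ and below 1.01 on $[4\pi,\infty)$. The total increase over the half period is at most

$$
0.019\times6.32+0.030\times1.01+4\pi\,(0.030)^2<0.162.
$$

Since $u$ is odd, $\varepsilon\le2(3.601+0.162)/P<0.3\rho$.

Finally, $u_0$ decreases from $4\pi$ to $-0.514$ on $(0,3\pi/2]$, and $|u_0|<0.64$ afterwards by Eq. (9). On the half period $-4\pi\le s\le0$, so $|\phi|=|s+u_0+w|\le4\pi+0.7$. ∎

### 3.3 No taper: proof of Theorem 3

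Here $u=2m\sum_{n>N}n^{-1}\sin n\theta$ with $N=\lfloor m/\rho\rfloor$. Summing by parts twice gives

$$
u=\rho\,\frac{\cos[(N+\tfrac12)\theta]}{\sin(\theta/2)}+o(1),
$$

uniformly on compact subsets of $(0,\pi]$. Because $u$ is odd, the amplitude of the shifted line is $\pi^{-1}\int_0^\pi\cos u\,d\theta$, up to sign. By the Jacobi–Anger expansion and the Riemann–Lebesgue lemma, this tends to

$$
D(\rho)=\frac1\pi\int_0^\pi J_0\!\left(\frac{\rho}{\sin(\theta/2)}\right)d\theta
=\frac2\pi\int_1^\infty\frac{J_0(\rho y)\,dy}{y\sqrt{y^2-1}}.
$$

The function $D$ is continuous and $D(0)=1$. For $\rho>0$ we may differentiate under the integral, since $J_1(z)=O(z^{-1/2})$. The tabulated integral [15, Sect. 6.552]

$$
\int_1^\infty\frac{J_1(\rho y)\,dy}{\sqrt{y^2-1}}=-\frac\pi2J_{1/2}(\rho/2)\,Y_{1/2}(\rho/2)=\frac{\sin\rho}\rho
$$

then gives $D=1-(2/\pi)\mathrm{Si}(\rho)$. ∎

## 4 Ultimate performance of a single modulator

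The main tool is the sharp Remez inequality of Tikhonov and Yuditskii [16]. Let $Q$ be a trigonometric polynomial of degree at most $N$. If $|Q|\le1$ on $[0,2\pi)$ outside a set of measure $\ell\in(0,2\pi)$, then

$$
\max|Q|\le\mathcal T_{2N}\big(\sec(\ell/4)\big)\le\exp\big[2N\,\mathrm{arcosh}\sec(\ell/4)\big], \tag{11}
$$

where $\mathcal T_{2N}$ is the Chebyshev polynomial.

### 4.1 Arbitrary drives: proof of Theorem 1(b)

We show that rapid phase motion is lost light, that each large reset forces a minimum duration of rapid motion, and that a limited drive must reset often.

Fix $T$ and now write $u=\phi-\rho x-c$. The constant $c$ is chosen so that $\int_0^Te^{iu}dx\ge0$. Put $v=u'=\phi'-\rho$ and define the loss measure $d\mu=(1-\cos u)\,dx$. Let $T\to\infty$ along a sequence for which $\mu_T/T\to\varepsilon$, where $\mu_T=\mu([0,T])$. On any interval,

$$
\int v\,d\mu=\text{the increment of }u-\sin u. \tag{12}
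$$

Bernstein's inequality bounds every derivative of $\phi$ by $\sup|\phi|$. Applying Eq. (12) to $[0,T]$ gives the elementary bound

$$
\varepsilon\ge\frac{\rho}{\rho+\sup|\phi|}.
$$

In particular $\varepsilon>0$. For $\varepsilon\le1/2$ it also gives $\rho\le A^2$, so $v$ and all its derivatives are bounded by $2A^2$. From now on $A$ is large, $\varepsilon$ is small, $\lambda=L^4$, and all implied constants are absolute.

**Lemma 1.** On any interval $J$ whose length is an even integer,

$$
\big|\{x\in J:|v|>\lambda+1\}\big|\le\big(1+O(1/L)\big)\,\mu(J).
$$

*Proof.* It suffices to treat an interval of length 2. Let $p$ be the Taylor polynomial of $u$ of degree $n=\lceil L\rceil$ about its midpoint. Then $|u-p|$ and $|v-p'|$ are at most $2A^2/n!\le1/A$. The set in question lies in $F=\{x\in J:|p'|>\lambda\}$, which we may assume is not empty.

The set $F$ splits into at most $3n$ intervals on which $p'$ is monotone. Equation (5) gives

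$$
|F|\le\mu(J)+6n/\lambda+2/A. \tag{13}
$$

Let $M=\max_J|p'|>\lambda$. Markov's inequality gives $|p''|\le n^2M$, so $|p'|\ge M/2$ on a subinterval of length $1/(2n^2)$. There $p$ changes by at least $M/(4n^2)$. Applying Eq. (12) to $p$, we find

$$
\mu(J)\ge\frac1M\left(\frac M{4n^2}-2\right)-\frac1A\ge\frac1{5n^2}.
$$

The last two terms of Eq. (13) are therefore $O(n^3/\lambda)\,\mu(J)=O(1/L)\,\mu(J)$. ∎

**Lemma 2.** Let $0<\delta<1$, $n=\lceil3L\rceil$ and $R=\lceil en/\delta\rceil$. If $|v(x_0)|\ge A/L^3$, then

$$
\mu([x_0-R,x_0+R])\ge\frac{2L}{1+\delta}\big(1-O(\ln L/L)\big).
$$

*Proof.* We localize $v$ by setting

$$
V(x)=v(x_0+x)\left[\frac{\sin(\delta x/n)}{\delta x/n}\right]^n.
$$

The spectrum of $V$ lies in $[-1-\delta,1+\delta]$. For $|x|\ge R$ we have $|V|\le(2/A)(R/|x|)^n$.

By Poisson summation, $V_\Pi(x)=\sum_jV(x+j\Pi)$ is a trigonometric polynomial in $2\pi x/\Pi$ of degree at most $(1+\delta)\Pi/2\pi$. For large $\Pi$ it differs from $V$ by at most 1 on $[-\Pi/2,\Pi/2]$.

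Let $S$ be the measure of $\{|x|<R:|v(x_0+x)|>\lambda+1\}$. Outside this set, $|V_\Pi|\le\lambda+2$ on the period. Apply Eq. (11) with $\ell=2\pi S/\Pi$ and let $\Pi\to\infty$. Since $\mathrm{arcosh}\sec z\sim z$ as $z\to0$,

$$
A/L^3-1\le(\lambda+2)\,e^{(1+\delta)S/2}.
$$

Hence $S\ge2(L-7\ln L-O(1))/(1+\delta)$. Lemma 1 converts this into the stated bound on $\mu$. ∎

*Counting the resets.* Set $\delta=\sqrt\varepsilon$. Among the points of $[R,T-R]$ with $|v|\ge A/L^3$, choose a maximal set with mutual distances at least $2R$. By Lemma 2 its size satisfies

$$
K_1\le\frac{\mu_T}{2L}\big(1+O(\delta+\ln L/L)\big).
$$

Remove from $[0,T]$ the points within distance $2R$ of a chosen point, and the two end intervals of length $R$. The removed fraction is

$$
\kappa\le(4RK_1+2R)/T=O(\sqrt\varepsilon)+o(1),
$$

where $o(1)$ refers to $T\to\infty$. At most $K_1+1$ intervals remain, and $|v|\le A/L^3$ on them.

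Cut these intervals further so that each piece has $\mu\le L^2$. This takes at most $\mu_T/L^2$ cuts, so the number of pieces is

$$
K\le\frac{\mu_T}{2L}\big(1+O(\sqrt\varepsilon+\ln L/L)\big)+1. \tag{14}
$$

By Eq. (12), $u$ varies by at most $b=2+A/L$ on each piece. Thus $\phi$ is a ramp of slope $\rho$ there, up to an error $b$. The part of a piece on which $|\phi|\le z$ has length at most $(2z+b)/\rho$. With $X=\rho T/(2K)$, it follows that

$$
\frac1T\big|\{x\in[0,T]:|\phi|\le z\}\big|\le\kappa+\frac{z+b/2}{X}. \tag{15}
$$

Under the voltage limit, setting $z=A$ in Eq. (15) gives

$$
X\le A\big(1+O(\kappa+1/L)\big)+o(1). \tag{16}
$$

Under the power limit, Eq. (16) needs proof only if $X>A$. In that case $Z=(1-\kappa)X-b/2$ is at least $X(1-\kappa-b/2A)>0$. Equation (15) then gives

$$
\frac{A^2}3+o(1)\ge\frac1T\int_0^T\phi^2dx\ge\int_0^Z2z\,\frac{Z-z}X\,dz=\frac{Z^3}{3X},
$$

which again implies Eq. (16).

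Equation (16) says that $K/T\ge(\rho/2A)(1-O(\kappa+1/L))-o(1)$. Combining this with Eq. (14) and letting $T\to\infty$ proves Theorem 1(b). ∎

### 4.2 Given order: proof of Theorem 4

Use $\theta\in[-\pi,\pi]$ as the time variable, with $u=\phi-m\theta-c$ and $v=du/d\theta$.

*Upper bound.* The trigonometric polynomial $v$ has degree at most $N$ and mean $-m$, so $\max|v|\ge m$. Let $E=\{|v|\le N^2\}$. Its complement splits into $O(N)$ intervals on which $v$ is monotone. Equation (5) gives

$$
\sqrt\eta\le|E|/2\pi+O(1/N).
$$

If $|E|>0$, Eq. (11) with $\ell=2\pi-|E|$ gives $m/N^2\le\cot^{2N}(|E|/8)$. Therefore

$$
\sqrt\eta\le\frac4\pi\arctan\left[(N^2/m)^{1/2N}\right]+O(1/N),
$$

which tends to the value claimed in Eq. (4).

*Lower bound.* We shape the reset as a Dolph–Chebyshev pulse [12]. Fix a small $\delta>0$ and define $\alpha\in(0,\pi)$ by $\sec(\alpha/2)=\cosh[(\gamma+\delta)/2]$. Put

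$$
Q(\theta)=\mathcal T_{2N}\!\left(\frac{\cos(\theta/2)}{\cos(\alpha/2)}\right),\qquad
\frac{d\phi}{d\theta}=m\left(1-\frac Q{\langle Q\rangle}\right).
$$

This defines a periodic drive with $N$ harmonics, for which $v=-mQ/\langle Q\rangle$.

For $|\theta|\ge\alpha$ we have $|Q|\le1$. For $|\theta|<\alpha$ we have $Q=\cosh(2N\chi)$, where $\chi(\theta)=\mathrm{arcosh}[\cos(\theta/2)/\cos(\alpha/2)]$ decreases with $|\theta|$. Since $2\chi(0)=\gamma+\delta$, the mean is $\langle Q\rangle=e^{(\gamma+\delta)N+o(N)}$.

On the arc $|\theta|\ge\alpha$, it follows that $|v|\le e^{-\delta N+o(N)}$. So $e^{iu}$ is asymptotically constant there, and we choose $c$ to make this constant 1. Where $\chi\ge\delta$, we have $|v|\ge e^{\delta N+o(N)}$, and Eq. (5) shows that this region contributes $o(1)$. The length of the remaining region tends to zero with $\delta$.

Letting $N\to\infty$ and then $\delta\to0$ gives $\liminf\sqrt\eta\ge1-\alpha/\pi$ with $\sec(\alpha/2)=\cosh(\gamma/2)$. This equals $(4/\pi)\arctan e^{-\gamma/2}$. ∎

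## 5 Operation in the full laser system

In the system of Ref. [7], the drive (2) would replace the output of the nonlinear transmission line. The servo must then be able to change the shift at will.

Let $\psi(x)$ be the commanded phase during an arbitrary tuning sequence. Suppose it is kept in range by $n$ resets of signs $\sigma_j=\pm1$ at times $x_j$. Filtering the wrapped phase with the kernel of Sect. 3.1 gives exactly

$$
e^{i\phi}=e^{i(k*\psi)}\exp\Big[i\sum_j\sigma_ju_0(x-x_j)\Big].
$$

Equation (7) then implies

$$
\int\big|e^{i\phi}-e^{i(k*\psi)}\big|\,dx\le(4h+2)\,n.
$$

The light thus follows the command through the filter $W$, with a bounded error per reset. This holds for either sign of the shift and through zero.

The Pound–Drever–Hall tone can be added to the drive as before. The tunable copy needs a change, because Ref. [7] derives it from the unconverted carrier, which is now weaker. The established offset-sideband method [17] is suitable. An added phase $\beta\sin(2\pi f_ct)$, with $f_c\le B$, multiplies the field by $\sum_nJ_n(\beta)e^{2\pi inf_ct}$. The locked line then has a replica at offset $f_c$, which the filter cavity reflects. For $\beta=0.3$ the replica carries 2.2% of that line's power and costs 4.4%.

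Two practical points remain. First, the residual lines are spaced by $f/m$, so their coincidences with cavity modes and modulation sidebands must be avoided [18]. Second, a strictly band-limited filter is not causal. This is immaterial at a fixed shift, where Eq. (2) is a finite sum of tones. A real-time servo needs a truncated, delayed filter, which we have not analyzed. We therefore claim no increase over the closed-loop bandwidth of Ref. [7].

## 6 Conclusions

The least power loss of a single-modulator frequency shifter is asymptotically $2(f/B)(\ln A)/A$, and a high-order sawtooth with an apodized reset reaches it. No other waveform improves the leading constant, under either a voltage or a power limit. The relative correction $\ln\ln A/\ln A$ decays slowly, so present hardware is better described by the explicit bound (3), which we do not claim is optimal. That bound already exceeds the reported first-order optima by 15 percentage points or more at $f=B/3$ and $f=B/2$. It also predicts a 1 dB range more than 2.7 times that measured in Ref. [8] at the same bandwidth. The next step is to measure the waveform of Theorem 2 with an equalized drive chain.

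## References

1. R.W.P. Drever et al., Appl. Phys. B **31**, 97 (1983).
2. A.D. Ludlow, M.M. Boyd, J. Ye, E. Peik, P.O. Schmidt, Rev. Mod. Phys. **87**, 637 (2015).
3. R.C. Cumming, Proc. IRE **45**, 175 (1957).
4. R. Houtz, C. Chan, H. Müller, Opt. Express **17**, 19235 (2009).
5. D.M.S. Johnson, J.M. Hogan, S.-w. Chiow, M.A. Kasevich, Opt. Lett. **35**, 745 (2010).
6. R. Kohlhaas et al., Opt. Lett. **37**, 1005 (2012); arXiv:1109.1899.
7. E. Kirilov, M.J. Mark, M. Segl, H.-C. Nägerl, arXiv:1412.1116 (2014).
8. R. Hildebrand, W. Wang, C. Goham, A. Restelli, J.W. Britton, arXiv:2412.05411 (2024).
9. J.M. Freedman, M.J. Storey, D. Dominguez, A. Leenheer, N.T. Otterstrom, M. Eichenfield, arXiv:2609.25593 (2026).
10. Y. Hu et al., Nature **599**, 587 (2021).
11. P.F. McManamon et al., Proc. IEEE **84**, 268 (1996).
12. C.L. Dolph, Proc. IRE **34**, 335 (1946).
13. R.M. Lewitt, J. Opt. Soc. Am. A **7**, 1834 (1990).
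14. L.N. Trefethen, J.A.C. Weideman, SIAM Rev. **56**, 385 (2014).
15. I.S. Gradshteyn, I.M. Ryzhik, *Table of Integrals, Series, and Products*, 7th edn. (Academic Press, 2007).
16. S. Tikhonov, P. Yuditskii, *Sharp Remez inequality*, arXiv:1809.09726, Theorem 1.1.
17. J.I. Thorpe, K. Numata, J. Livas, Opt. Express **16**, 15980 (2008).
18. *Errors in PDH offset locking due to spurious spectral features*, arXiv:2512.03900 (2025).
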